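# Z-measures with an arbitrary Jack parameter: correlation functions and the tail process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit z-measures on the Thoma simplex resemble a log-gas with $\beta=2\theta$ and infinitely many particles. Borodin and Olshanski computed the correlation functions of the $\alpha$-particles for integer $\theta$. We treat every $\theta>0$ and all nondegenerate $(z,z')$.

We give a formula for the joint correlation functions of the $\alpha$- and $\beta$-particles. We then prove that near the origin the particles converge, together with all their correlation measures, to an explicit stationary point process. Its density is computed in closed form and depends on the arithmetic nature of $\theta$.

**Contents**

Introduction
1. Z-measures
2. Removal of the largest particle
3. A Markov chain on the Thoma simplex
4. Limit correlation functions
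5. Rate of decay of the particles
6. Asymptotics of the correlation functions at the origin

References

## Introduction

This paper concerns the limit z-measures $M_{z,z',\theta}$. A random point $\omega=(\alpha;\beta)$ of the Thoma simplex is viewed as a configuration of particles of two types, accumulating at the origin. We describe this configuration with no restriction on the Jack parameter $\theta>0$.

The case $\theta=1$ is well understood. The correlation functions are determinantal, the particles decay geometrically, and there is a stationary tail process; see [P.III], [P.V] and the summary [P.VI]. For $\theta=1/2$, Strahov [St] obtained Pfaffian correlation functions of the $\alpha$-particles. For $\theta=1,2,3,\dots$, Borodin and Olshanski [BO, Theorems 5.5, 5.6] expressed the correlation functions of the $\alpha$-particles through multivariate hypergeometric functions. They also stated the asymptotics at the origin [BO, Theorem 6.1], postponing the proof.

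Much less has been available for general $\theta$. Even the facts that $\sum(\alpha_i+\beta_i)=1$ and that the particles are almost surely distinct are conjectures in Korotkikh's paper [Ko, §3], whose results for $\theta\ne1$ are conditional on them.

The first result (Theorem 4.2) extends the formulas of [BO] to every $\theta>0$ and to joint correlations of both types. Each correlation function is an explicit factor times an average, over a z-measure with shifted parameters, of powers of the "characteristic polynomial". Both conjectures of [Ko] are proved along the way (Corollary 3.3).

The second result (Theorem 5.1) is the law of large numbers
$$
\alpha_k^{1/k}\to e^{-1/\Lambda},\qquad \beta_k^{1/k}\to e^{-1/(\theta\Lambda)},
$$
accompanied by a central limit theorem. Here
$$
\Lambda=\begin{cases}\dfrac{(z-z')\sin(\pi qz)\sin(\pi qz')}{\pi\theta\,\sin(\pi q(z-z'))},&\theta=p/q\ \text{ in lowest terms},\\[3mm] \dfrac{|\operatorname{Im}z|}{\pi\theta},&\theta\text{ irrational},\end{cases}\tag{0.1}
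$$
and the first line is extended to $z=z'$ by continuity.

The third result (Theorem 6.1) is that the tail limit exists for every $\theta>0$. The limit process is built from two z-measures with opposite parameters, coupled by the Jack–Cauchy kernel. In the logarithmic scale it is stationary, with densities $\Lambda$ and $\theta\Lambda$. We do not express its higher correlation functions, or the averages in Theorem 4.2 for general $\theta$, through classical special functions.

The idea of deleting a row and shifting $(z,z')$ by $-\theta$ comes from [BO, §3], where the lattice structure forces $\theta$ to be an integer. We delete only the first row or column, which is possible for any $\theta$. A related hierarchy of Palm measures for $\theta=1$ appears in [BuO]. The closest analogue of Theorem 4.2 is the formula of Assiotis and Najnudel [AN] for the $\mathrm{Sine}_\beta$ process; see also [QV]. Reading the particles in order as a Markov chain is modelled on the treatment of the Poisson–Dirichlet distribution in [VS].

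In §1 we fix the notation, and in §2 we prove the removal formula. In §3 we iterate it and establish the main estimates. The three results are proved in §§4, 5, 6.

## 1. Z-measures

For a box $\square=(i,j)$ put $c(\square)=(j-1)-(i-1)\theta$. For a Young diagram $\lambda$ put $(z)_\lambda=\prod_{\square\in\lambda}(z+c(\square))$ and
$$
H(\lambda)=\prod_{(i,j)\in\lambda}\big(\lambda_i-j+\theta(\lambda'_j-i)+1\big),\qquad H'(\lambda)=\prod_{(i,j)\in\lambda}\big(\lambda_i-j+\theta(\lambda'_j-i)+\theta\big).
$$
We use the parameters
$$
u=\frac{z+z'}2,\qquad \kappa=-\frac{(z-z')^2}4,\qquad t(v)=\frac{v^2+\kappa}\theta,
$$
so that $\theta\,t(u+c)=(z+c)(z'+c)$. Usually only $u$ is shown in the notation.

The parameters are always *nondegenerate*: $u,\kappa$ are real and $t(u+c(\square))>0$ for every box. These are the principal and complementary series [BO, Proposition 1.2]; the degenerate series has only finitely many particles. Nondegeneracy is preserved by $u\mapsto u-\theta$, by $u\mapsto u+1$, and by increasing $\kappa$.

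Let $t_*=\inf_\square t(u+c(\square))$. This is also the infimum of $t$ on $u+\mathbb Z+\theta\mathbb Z$. It is positive except when $\theta$ is irrational and $z=z'$ is real. We call that case *critical*; it is the case $\Lambda=0$.

The Thoma cone $\widetilde\Omega$ consists of the triples $\omega=(\alpha,\beta,\delta)$, where $\alpha,\beta$ are nonincreasing nonnegative sequences and $\gamma:=\delta-\sum(\alpha_i+\beta_i)\ge0$. It carries the product topology, and the sets $\{\delta\le R\}$ are compact. The Thoma simplex is $\Omega=\{\delta=1\}$. Let $\omega^{\rm Pl}\in\Omega$ be the point with $\alpha=\beta=0$. Let $\iota(\lambda)\in\widetilde\Omega$ consist of the modified Frobenius coordinates of $\lambda$ and $\delta=|\lambda|$. Put
$$
m_u(\lambda)=\frac{(z)_\lambda(z')_\lambda}{H(\lambda)H'(\lambda)}.
$$
We use the following facts from [Ke], [KOO]; see [BO, §1]. Here $t=t(u)$.

**(F1)** We have $\sum_{|\lambda|=n}m_u(\lambda)=(t)_n/n!$. The normalized weights, pushed forward by $\lambda\mapsto\iota(\lambda)/n$, converge weakly to a probability measure $M_u=M_{z,z',\theta}$ on $\Omega$.

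**(F2)** The Jack functions $P_\lambda$ are nonnegative continuous functions on $\Omega$ with dense span. For $|\lambda|=n$,
$$
\int P_\lambda\,dM_u=\frac{(z)_\lambda(z')_\lambda}{(t)_nH'(\lambda)},\qquad P_\lambda(\omega^{\rm Pl})=\frac{\theta^n}{H'(\lambda)}.
$$
In particular, $M_u$ is weakly continuous in $(u,\kappa)$.

**(F3)** (Duality.) Exchanging $\alpha$ and $\beta$ corresponds to $(z,z',\theta)\mapsto(-z/\theta,-z'/\theta,1/\theta)$.

Let $\nu_u$ be the image of $M_u\otimes s^{t-1}ds/\Gamma(t)$ under $(\omega,s)\mapsto s\omega$. The *lifted* z-measure is $\widetilde M_u=e^{-\delta}\nu_u$. We have
$$
\nu_u(rB)=r^t\nu_u(B),\qquad \nu_u(\delta\le r)=\frac{r^t}{\Gamma(t+1)},\qquad\int e^{-a\delta}d\nu_u=a^{-t}.\tag{1.1}
$$
By (F1), $\nu_u$ is the vague limit, as $\varepsilon\to0$, of the measures $\nu_u^\varepsilon$ that put the mass $\varepsilon^tm_u(\lambda)$ at $\varepsilon\iota(\lambda)$.

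The Thoma measure $\tau_\omega$ has the atoms $\alpha_i$ at the points $\alpha_i$, the atoms $\beta_j$ at the points $-\theta\beta_j$, and the atom $\gamma$ at $0$. It depends weakly continuously on $\omega$. Define $\omega\cup\omega'$ by $\tau_{\omega\cup\omega'}=\tau_\omega+\tau_{\omega'}$.

Put $\varphi(r)=-r^{-1}\log(1-r)$ for $r<1$, and $\varphi(r)=+\infty$ for $r\ge1$. This function is positive and nondecreasing, and $\varphi(0)=1$. Set
$$
K(\eta,\omega)=\exp\Big(-2\theta\iint\varphi(ss')\,\tau_\eta(ds)\,\tau_\omega(ds')\Big).
$$
For small arguments, $K$ is the inverse square of the Jack–Cauchy kernel $\exp(\theta\sum_k p_k(\eta)p_k(\omega)/k)$.

A *particle* is a positive number $x$ together with a type, $\alpha$ or $\beta$. We also regard it as the point of $\widetilde\Omega$ with this single coordinate and $\delta=x$. The *dual* particle $x^*$ has the same type. Its size is $1/x$ for type $\alpha$ and $1/(\theta^2x)$ for type $\beta$. Put
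$$
V_x(\omega)=\begin{cases}e^{-2\theta\gamma/x}\prod_i|1-\alpha_i/x|^{2\theta}\prod_j(1+\theta\beta_j/x)^{-2},&x\text{ of type }\alpha,\\[1mm] e^{-2\gamma/(\theta x)}\prod_j|1-\beta_j/x|^{2/\theta}\prod_i(1+\alpha_i/(\theta x))^{-2},&x\text{ of type }\beta.\end{cases}
$$
In the notation of [BO, §2], these are $|E_\theta(\omega;-x)|^{2\theta}$ and $|E_\theta(\omega;\theta x)|^{-2}$. Directly from the definitions, $K(x^*,\omega)=V_x(\omega)$ if $x$ exceeds all particles of its type in $\omega$, and $K(x^*,\omega)=0$ otherwise.

**Lemma 1.1.** (i) *The kernel $K$ is symmetric, continuous and at most $1$. It is multiplicative with respect to $\cup$, and $K(r\eta,\omega)=K(\eta,r\omega)$.*

(ii) *If $\eta\in\Omega$ and $\delta(\omega)\le r_0:=\frac12\min(1,\theta^{-2})$, then $K(\eta,\omega)\ge e^{-4\theta r_0}$.*

(iii) *If $\eta\in\Omega$, then $K(\eta,\cdot)\le(1+b\delta)^{-1/2}(G_\alpha+G_\beta)$. Here $b=\theta/2$,*
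$$
G_\beta(\omega)=e^{-b(\delta-\sum\beta_j)}\prod_j(1+b\beta_j)^{-3/2},
$$
*and $G_\alpha$ is defined in the same way with $\alpha$ in place of $\beta$.*

*Proof.* (i) Only continuity needs comment. Where $\alpha_1(\eta)\alpha_1(\omega)<1$ and $\theta^2\beta_1(\eta)\beta_1(\omega)<1$, it follows from the weak continuity of $\tau$. At the other points $K=0$, and we use the bounds $K\le(1-\alpha_1(\eta)\alpha_1(\omega))_+^{2\theta}$ and $K\le(1-\theta^2\beta_1(\eta)\beta_1(\omega))_+^{2/\theta}$.

(ii) Here $|ss'|\le1/2$, so $\varphi(ss')\le2$.

(iii) One of the half-lines $[0,\infty)$, $(-\infty,0)$ has $\tau_\eta$-mass $m\ge1/2$. Since $\varphi>0$, discarding the other half-line can only increase $K$.

In the first case the remaining measure lives on $[0,m]$. The part of $\tau_\omega$ on $[0,\infty)$ contributes a factor at most $e^{-2\theta m(\delta-\sum\beta_j)}$. The atom at $-\theta\beta_j$ contributes at most
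$$
\exp\big(-2\theta m\beta_j\,\varphi(-\theta m\beta_j)\big)=(1+\theta m\beta_j)^{-2}.
$$
Hence $K\le G_\beta\cdot e^{-b(\delta-\sum\beta_j)}\prod(1+b\beta_j)^{-1/2}\le(1+b\delta)^{-1/2}G_\beta$.

In the second case the remaining measure lives on $[-\theta m,0)$, and the same computation gives $G_\alpha$. ∎

## 2. Removal of the largest particle

With the two types we associate
$$
\text{type }\alpha:\quad u^+=u-\theta,\quad A(u)=\frac{\Gamma(\theta)}{\Gamma(z)\Gamma(z')};
$$
$$
\text{type }\beta:\quad u^+=u+1,\quad A(u)=\frac{\Gamma(1/\theta)}{\Gamma(-z/\theta)\Gamma(-z'/\theta)}.
$$
The difference $t(u)-t(u^+)$ equals $2u-\theta$ and $-(2u+1)/\theta$, respectively. It does not depend on $\kappa$.

**Theorem 2.1.** *For $\nu_u$-almost every $\omega$ we have $\alpha_1>0$ and $\beta_1>0$. Fix a type and write $\omega=x\cup\omega^+$, where $x$ is the largest particle of that type. Then the image of $\nu_u$ under $\omega\mapsto(x,\omega^+)$ is*
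$$
A(u)\,x^{t(u)-t(u^+)}\,K(x^*,\omega^+)\,\frac{dx}x\,\nu_{u^+}(d\omega^+).\tag{2.1}
$$

*Proof.* By duality it suffices to consider type $\alpha$.

*Step 1: formula (2.1) on the set $\{\alpha_1>0\}$.* Write $\lambda=(a,\mu)$, where $a\ge\mu_1$ is the first row. The hooks of the boxes of $\mu$ are unchanged, and $(z)_\lambda=(z)_a(z-\theta)_\mu$. The box $(1,j)$ contributes $a-j+1+\theta\mu'_j$ to $H$ and $a-j+\theta+\theta\mu_j'$ to $H'$. Telescoping along the columns gives
$$
m_u(\lambda)=b_a\,R(a,\mu)\,m_{u-\theta}(\mu),\qquad b_a=\frac{(z)_a(z')_a}{a!\,(\theta)_a}\sim A(u)\,a^{2u-\theta-1},\tag{2.2}
$$
$$
R(a,\mu)=\prod_{\square\in\mu}\Big(1+\frac\theta{a-c(\square)}\Big)^{-1}\Big(1+\frac\theta{a+\theta-1-c(\square)}\Big)^{-1}.
$$
Note that $R\le1$ and that $R$ is nondecreasing in $a$.

Suppose $\varepsilon\iota(\mu)\to\omega$, and put the mass $\varepsilon$ at $\varepsilon c(\square)$ for each $\square\in\mu$. These measures converge weakly to the sum of the Lebesgue measures on the intervals $[0,\alpha_i]$, of $\theta^{-1}$ times the Lebesgue measures on $[-\theta\beta_j,0]$, and of the atom $\gamma$ at $0$. Indeed, the total masses converge, and outside a neighborhood of $0$ only boundedly many rows and columns contribute.

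If also $\varepsilon a\to x>\alpha_1(\omega)$, then integrating $2\theta/(x-s)$ against the limit measure shows that $R(a,\mu)\to V_x(\omega)$. Moreover, $\varepsilon\iota(\lambda)\to x\cup\omega$. If instead $x<\alpha_1(\omega)$, then eventually $a<\mu_1$. So in both cases
$$
\mathbf 1_{a\ge\mu_1}R(a,\mu)\to K(x^*,\omega).
$$

Now integrate a continuous function with compact support in $\{\alpha_1>0\}$ against $\nu_u^\varepsilon$, and use (2.2). The variable $\varepsilon a$ stays in a compact subset of $(0,\infty)$. There the weights $\varepsilon^{2u-\theta}b_a$ converge to the measure $A(u)x^{2u-\theta-1}dx$. Also $\nu^\varepsilon_{u-\theta}\to\nu_{u-\theta}$. The integrand is bounded and converges along every convergent sequence whose limit lies outside the null set $\{x=\alpha_1(\omega)\}$. The extended continuous mapping theorem gives (2.1).

*Step 2: $\nu_u(\alpha_1=0)=0$ when $u>\theta/2$.* After normalization, the measures $e^{-\delta}\nu_u^\varepsilon$ converge weakly to $\widetilde M_u$. By (2.2), the conditional law of $a$ given $\mu$ is proportional to $b_ae^{-\varepsilon a}$ times a nondecreasing function of $a$. It therefore stochastically dominates the law proportional to $b_ae^{-\varepsilon a}$. Under the latter law, $\varepsilon a$ converges to a gamma variable with parameter $2u-\theta>0$. The claim follows.

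*Step 3: $M_u$ has no atom at $\omega^{\rm Pl}$.* By (F2), for any $\lambda$ with $n$ boxes,
$$
M_u(\{\omega^{\rm Pl}\})\le\frac1{(t(u))_n}\prod_{\square\in\lambda}t(u+c(\square)).
$$
Take the rectangle with $k$ rows of length $\lfloor\theta k\rfloor$. The arithmetic mean of the $n$ factors is $(1+o(1))n/6$ as $k\to\infty$. Hence the bound is at most $(e/6+o(1))^n$, which tends to $0$.

*Step 4.* Suppose $\nu_{u+1}(\alpha_1=0)=0$. The dual of Step 1 gives $\nu_u(\alpha_1=0,\ \beta_1>0)=0$, and Step 3 gives $\nu_u(\alpha_1=\beta_1=0)=0$. Descending induction from Step 2 completes the proof. ∎

## 3. A Markov chain on the Thoma simplex

Put
$$
h(u,\eta)=\int K(\eta,\omega)\,\nu_u(d\omega),\qquad Q_{u,\eta}(d\omega)=\frac{K(\eta,\omega)\,\nu_u(d\omega)}{h(u,\eta)}.
$$
By (1.1), $h(u,r\eta)=r^{-t(u)}h(u,\eta)$. For $\eta^\circ=\omega^{\rm Pl}/(2\theta)$ we have $K(\eta^\circ,\cdot)=e^{-\delta}$. Thus $h(u,\eta^\circ)=1$ and $Q_{u,\eta^\circ}=\widetilde M_u$.

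Let $I=[-\frac{1+\theta}2,\frac{1+\theta}2]$. The following estimate is the basis of all that follows.

**Proposition 3.1.** *Let $\eta\in\Omega$, and let $(u,\kappa)$ be nondegenerate with $u\in I$ and $|\kappa|\le\kappa_0$. There are constants $c,C>0$, depending only on $\theta$ and $\kappa_0$, such that*
$$
c\le h(u,\eta)\le C,\qquad\int\delta^{1/2}\,dQ_{u,\eta}\le C,\qquad Q_{u,\eta}\ge c\,\mathbf 1_{\delta\le r_0}\,\nu_u.
$$
*On this set of parameters, $h$ is continuous and $Q$ is weakly continuous in $(u,\kappa,\eta)$.*

*Proof.* It suffices to prove that $\int G_\beta\,d\nu_u\le C$ and $\int G_\alpha\,d\nu_u\le C$. The three bounds then follow from Lemma 1.1 and (1.1). Continuity follows from (F2), the continuity of $K$, and the uniform bound $\int_{\delta>R}K\,d\nu_u\le CR^{-1/2}$.

For $Y\ge1$ set $J_j(Y)=\int_{\beta_1\le Y}G_\beta\,d\nu_{u+j}$. On this domain $G_\beta\le e^{-c\delta/Y}$, so (1.1) gives
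$$
J_j(Y)\le C_jY^{t(u+j)}.\tag{3.1}
$$
Apply Theorem 2.1 with type $\beta$ on the set $\{1<\beta_1\le Y\}$. Bound $K(y^*,\cdot)$ by the indicator of $\{\beta_1\le y\}$, and note that $A(u+j)\le C_j$ because $1/\Gamma$ is entire. We get
$$
J_j(Y)\le C_j+C_j\int_1^Yy^{-d_j-3/2}\,J_{j+1}(y)\,\frac{dy}y.\tag{3.2}
$$
Here $d_j=t(u+j+1)-t(u+j)=(2u+2j+1)/\theta$. Since $u\in I$, we have $d_j\ge-1$.

Choose an integer $L\ge\max_It$ and put $e_j=\max(0,\,t(u+j)-L+j)$. Then
$$
e_{j+1}-d_j-\tfrac32\le e_j-\tfrac12.
$$
By (3.1), the bound $J_j(Y)\le CY^{e_j}$ holds for $j=L$. By (3.2), it passes from $j+1$ to $j$. Since $e_0=0$, the function $J_0$ is bounded, as required.

For $G_\alpha$ remove $\alpha$-particles instead. The numbers $d_j$ become $\theta-2(u-j\theta)$, which are again at least $-1$. ∎

We now remove the particles one at a time, choosing their types so that the parameter stays in $I$. Put $u_*=(\theta-1)/2$. We say that $u$ *prescribes* type $\alpha$ if $u>u_*$, and type $\beta$ otherwise. From now on $u^+$ and $A(u)$ refer to the prescribed type, unless a type is specified.

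The map $u\mapsto u^+$ brings every real number into $I$ in finitely many steps, and it preserves $I$. After the endpoints of $I$ are identified, it is the rotation by $1$ of a circle of length $1+\theta$.

Let $\omega$ have the law $Q_{u,\eta}$, where either $\eta=\eta^\circ$, or $u\in I$ and $\eta\in\Omega$. Start from $(u_0,\eta_0,\omega_0)=(u,\eta,\omega)$. Let $x_n$ be the largest particle of $\omega_n$ of the type prescribed by $u_n$, and define
$$
\omega_n=x_n\cup\omega_{n+1},\qquad\eta_{n+1}=\eta_n\cup x_n^*,\qquad u_{n+1}=u_n^+.
$$
The sequence $u_n$ is deterministic. Let $n_0$ be the first index with $u_n\in I$. Put
$$
a_n=\delta(\eta_n),\qquad Y_n=(u_n,\eta_n/a_n),\qquad\mathcal G_n=\sigma(x_0,\dots,x_{n-1}).
$$
Since $x_n^*\ge c/\delta(\omega)$, we have $a_n\to\infty$.

**Proposition 3.2.** *The joint law of $(x_0,\dots,x_{n-1},\omega_n)$ is*
$$
\frac1{h(u,\eta)}\prod_{m<n}\Big(A(u_m)\,x_m^{t(u_m)-t(u_{m+1})}K(\eta_m,x_m)\frac{dx_m}{x_m}\Big)\,K(\eta_n,\omega_n)\,\nu_{u_n}(d\omega_n).\tag{3.3}
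$$
*Consequently, given $\mathcal G_n$, the point $a_n\omega_n$ has the law $Q_{Y_n}$, and $Y_n$ is a homogeneous Markov chain.*

*Proof.* Iterate (2.1), using $K(\eta,x\cup\omega^+)K(x^*,\omega^+)=K(\eta,x)K(\eta\cup x^*,\omega^+)$. Then rescale by $a_n$. ∎

**Corollary 3.3.** *For every $\theta>0$, $M_u$-almost surely,*
$$
\alpha_1>\alpha_2>\dots>0,\qquad\beta_1>\beta_2>\dots>0,\qquad\sum(\alpha_i+\beta_i)=1.
$$

*Proof.* The strict inequalities follow by iterating Theorem 2.1. Under $\widetilde M_u$ we have $\gamma(\omega)=\gamma(\omega_n)\le\delta(\omega_n)$. The variables $a_n\delta(\omega_n)$ are tight by Proposition 3.1, while $a_n\to\infty$. Hence $\gamma=0$. ∎

Suppose the first $n$ steps remove $k$ particles of type $\alpha$ and $l$ particles of type $\beta$. Let $\Gamma_n$ be the infinite "fat hook" formed by the first $k$ rows and the first $l$ columns of the quadrant. Put
$$
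\Pi_n(s)=\prod_{\square\in\Gamma_n}\Big(1-\frac s{t(u+c(\square))}\Big)^{-1}.
$$
This is the moment generating function of a sum of independent exponential variables, one for each box of $\Gamma_n$.

**Proposition 3.4.** *For $n\ge n_0$ and $-1\le s\le t_*/2$,*
$$
c\,\Pi_n(s)\le\mathbb E\,a_n^s\le C\,\Pi_n(s).
$$
*The constants depend only on $\theta$, $\kappa$ and $t_*$. In the noncritical case, $\mathbb E\,a_n^s/\Pi_n(s)\to1$ as $s\to0$, uniformly in $n\ge n_0$.*

*Proof.* Replace $\kappa$ by $\kappa-\theta s$. This replaces $t$ by $t-s$ and preserves nondegeneracy. Denote the new versions of $h$ and $A$ by $h_s$ and $A_s$.

After integration over $\omega_n$, the measure (3.3) depends on $\kappa$ only through $h(u,\eta)$, the constants $A(u_m)$, and the factor $h(u_n,\eta_n)=a_n^{-t(u_n)}h(Y_n)$. For both values of $\kappa$ it has total mass $1$. Hence
$$
\mathbb E\Big[a_n^s\,\frac{h_s(Y_n)}{h(Y_n)}\Big]=\frac{h_s(u,\eta)}{h(u,\eta)}\prod_{m<n}\frac{A(u_m)}{A_s(u_m)}.
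$$
By Euler's product for the gamma function, $A(v)/A_s(v)$ equals
$$
\prod_{j\ge0}\Big(1-\frac s{t(v+j)}\Big)^{-1}\quad\text{(type }\alpha),\qquad\prod_{i\ge0}\Big(1-\frac s{t(v-i\theta)}\Big)^{-1}\quad\text{(type }\beta).
$$
Thus each step contributes one row or one column of what remains of the quadrant, and the product over $m$ is $\Pi_n(s)$.

The ratios $h_s/h$ are bounded above and below by Proposition 3.1. In the noncritical case the parameters range over a compact nondegenerate set. By uniform continuity, the ratios then tend to $1$ uniformly as $s\to0$. ∎

Put
$$
S_n=\log a_n,\qquad\xi_n=a_n/x_n^*,\qquad\Delta_n=S_{n+1}-S_n=\log(1+1/\xi_n).
$$
We have $\xi_n\le C\,\delta(a_n\omega_n)$. So Proposition 3.1 gives, for $n\ge n_0$,
$$
\mathbb E[\xi_n^{1/2}\mid\mathcal G_n]\le C.\tag{3.4}
$$
Next apply Proposition 3.4 to the chain started at $Y_n$, keeping only the first box of each removed row or column. For $0<s\le1/2$ we get
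$$
\mathbb E[e^{-s(S_{n+j}-S_n)}\mid\mathcal G_n]\le C\prod_{m=n}^{n+j-1}\Big(1+\frac s{t(u_m)}\Big)^{-1}.\tag{3.5}
$$
For $s=1/2$ the right side is at most $Ce^{-cj}$, because $t$ is bounded on $I$.

In the critical case $t(v)=v^2/\theta$, and the $u_m$ are equidistributed in $I$, uniformly in the starting point. Asymptotically, a proportion at least $c\sqrt s$ of them satisfy $t(u_m)\le s$. The right side of (3.5) is then at most
$$
C_s\,e^{-c\sqrt s\,j},\qquad c\text{ independent of }s.\tag{3.6}
$$

**Proposition 3.5.** *Let $N(T,L)$ be the number of $n$ with $\log x_n^*\in[T,T+L]$. Let $N'(T,L)$ be the number of $n\ge n_0$ with $S_n\in[T,T+L]$. Uniformly in $T$:*

(i) *both $\mathbb P(N>j)$ and $\mathbb P(N'>j)$ are at most $Ce^{L/2-cj}$;*

(ii) *in the critical case, $\mathbb EN\le C\sqrt s\,L+C_s$ for each $s\in(0,1/2]$.*

*Proof.* Let $\sigma=\sigma(T)=\min\{n\ge n_0:S_n\ge T\}$. Since $S_{n+1}>\log x_n^*$, at most $n_0+1$ indices $n<\sigma$ are counted by $N$. Since $\log x_n^*=S_n-\log\xi_n$, Markov's inequality gives
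$$
\mathbb P(N>n_0+1+j)\le e^{sL}\sum_{i\ge j}\mathbb E\big[e^{-s(S_{\sigma+i}-S_\sigma)}\,\xi_{\sigma+i}^s\big].
$$
Now use (3.4), (3.5) and (3.6). For $N'$ the argument is the same, without $\xi$. ∎

## 4. Limit correlation functions

Any particle can be removed, not only the largest one.

**Proposition 4.1.** *Fix a type. For every Borel function $F\ge0$,*
$$
\int\sum_{x}F(x,\omega\setminus x)\,\nu_u(d\omega)=A(u)\iint F(x,\omega)\,x^{t(u)-t(u^+)}\,V_x(\omega)\,\frac{dx}x\,\nu_{u^+}(d\omega),\tag{4.1}
$$
*where the sum is over the particles of $\omega$ of that type.*

*Proof.* By duality we may take type $\alpha$. We show, by induction on $i$ and for all $u$ at once, that the term $x=\alpha_i$ equals the right side restricted to $\alpha_i(\omega)<x<\alpha_{i-1}(\omega)$, where $\alpha_0=\infty$. The case $i=1$ is Theorem 2.1.

To pass to $i+1$, let $x_1>x$ be the largest particle, and let $\omega'$ be what remains after removing both. On the left, use Theorem 2.1 and then the induction hypothesis for $u-\theta$. On the right, use Theorem 2.1 for $u-\theta$. Both sides become integrals, over the same domain, against
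$$
A(u)A(u-\theta)\,V_{x_1}(\omega')V_x(\omega')\,\frac{dx_1}{x_1}\frac{dx}x\,\nu_{u-2\theta}(d\omega').
$$
The remaining factors are
$$
x_1^{2u-\theta}x^{2u-3\theta}(1-x/x_1)^{2\theta}\qquad\text{and}\qquad x^{2u-\theta}x_1^{2u-3\theta}(x_1/x-1)^{2\theta},
$$
which are equal. ∎

Let $X=(x_1,\dots,x_k;y_1,\dots,y_l)$, where the $x_i$ have type $\alpha$ and the $y_j$ have type $\beta$. The correlation function $\rho_{k,l}(X)$ of $M_u$ is the density of the expected number of such tuples of distinct particles. Define $\widetilde\rho_{k,l}$ in the same way for $\widetilde M_u$. Put
$$
w=z-k\theta+l,\qquad w'=z'-k\theta+l,\qquad|X|=\sum x_i+\sum y_j,\qquad W_X=\prod_iV_{x_i}\prod_jV_{y_j},
$$
$$
A_{k,l}=\prod_{i=0}^{k-1}\frac{\Gamma(\theta)}{\Gamma(z-i\theta)\Gamma(z'-i\theta)}\ \prod_{j=0}^{l-1}\frac{\Gamma(1/\theta)}{\Gamma\big(k-\frac{z+j}\theta\big)\Gamma\big(k-\frac{z'+j}\theta\big)},
$$
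$$
D(X)=\prod_ix_i^{w+w'+\theta-1}\prod_jy_j^{(1-w-w')/\theta-1}\ \frac{\prod_{i<i'}|x_i-x_{i'}|^{2\theta}\prod_{j<j'}|y_j-y_{j'}|^{2/\theta}}{\prod_{i,j}(x_i+\theta y_j)^2}.
$$

**Theorem 4.2.** *For all $\theta>0$, all nondegenerate $(z,z')$ and all $k,l\ge0$ with $k+l\ge1$, the correlation functions exist and are given by*
$$
\widetilde\rho_{k,l}(X)=A_{k,l}\,D(X)\,e^{-|X|}\int_{\widetilde\Omega}W_X(\omega)\,\widetilde M_{w,w',\theta}(d\omega),\tag{4.2}
$$
$$
\rho_{k,l}(X)=\frac{\Gamma(zz'/\theta)}{\Gamma(ww'/\theta)}\,A_{k,l}\,D(X)\,(1-|X|)_+^{ww'/\theta-1}\int_\Omega W_X\big((1-|X|)\omega\big)\,M_{w,w',\theta}(d\omega).\tag{4.3}
$$
*The function (4.2) is finite and continuous on $(0,\infty)^{k+l}$. So is (4.3) on the set $|X|<1$.*

*Proof.* Apply (4.1) successively to $x_1,\dots,x_k,y_1,\dots,y_l$. The constants multiply to $A_{k,l}$. Each function $V$ is multiplicative, so it splits into a factor depending on the marked particles not yet removed and a factor depending on the unmarked ones. The exponent of $x_i$ becomes
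$$
\big(2u-2(i-1)\theta-\theta-1\big)-2\theta(k-i)+2l=w+w'+\theta-1.
$$
The exponent of $y_j$ becomes
$$
-\frac{2(u-k\theta+j-1)+1}\theta-1-\frac{2(l-j)}\theta=\frac{1-w-w'}\theta-1.
$$
Thus under $\nu_u$ the pair (marked particles, remainder) has the measure
$$
A_{k,l}\,D(X)\,W_X(\omega)\,dX\,\nu_{u-k\theta+l}(d\omega).
$$
Multiplying by $e^{-|X|-\delta(\omega)}$ gives (4.2). Disintegrating with respect to the total mass $|X|+\delta(\omega)$ gives (4.3).

In (4.3) the integrand is continuous in $X$ and locally uniformly bounded. For (4.2) we need an integrable majorant. Fix $\varepsilon>0$, and let $N$ be the number of particles of $\omega$ exceeding $\varepsilon$. Suppose all coordinates of $X$ are at least $\varepsilon$, and put $r=2\theta k+2l/\theta$. Then
$$
W_X(\omega)\le\prod_{x\in\omega,\ x>\varepsilon}\Big(\frac x\varepsilon\Big)^r\le\Big(\frac\delta{N\varepsilon}\Big)^{rN}\le C^Ne^{\delta/4}.
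$$
Since $e^{\delta/2}$ is integrable, it remains to show that $N$ has superexponential tails under any lifted z-measure.

Suppose $\alpha_m>\varepsilon$ and $\delta\le m^{3/2}$. Consider a step $n$ that removes $\alpha_i$, where $m/2<i\le m$. At this step
$$
a_n\ge\sum_{i'<i}\frac1{\alpha_{i'}}\ge\frac{(i-1)^2}\delta,
$$
so that $\xi_n\ge c\sqrt m$. By (3.4), the probability that this happens at all these steps is at most $(Cm^{-1/4})^{m/2}$ for large $m$. Also $\mathbb P(\delta>m^{3/2})\le Ce^{-m^{3/2}/2}$. The $\beta$-particles are treated in the same way. ∎

**Remark 4.3.** Let $\theta$ be an integer and $l=0$. Then the absolute values in $W_X$ can be dropped, and [BO, Theorems 2.3, 2.5] evaluate the integrals as hypergeometric functions. This recovers [BO, Theorems 5.5, 5.6] for nondegenerate parameters.

## 5. Rate of decay of the particles

In the noncritical case put
$$
T_r(v)=\sum_{j\in\mathbb Z}t(v+j)^{-r},\qquad\mathsf m_k=\sum_{i=0}^{k-1}T_1(u-i\theta),\qquad\mathsf v_k=\sum_{i=0}^{k-1}T_2(u-i\theta).
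$$

**Theorem 5.1.** *The following holds under both $M_u$ and $\widetilde M_u$, with $\Lambda$ given by (0.1).*

(i) *Almost surely, $\alpha_k^{1/k}\to e^{-1/\Lambda}$ and $\beta_k^{1/k}\to e^{-1/(\theta\Lambda)}$. Both limits are $0$ in the critical case.*

(ii) *In the noncritical case, $(-\log\alpha_k-\mathsf m_k)/\sqrt{\mathsf v_k}$ converges in distribution to the standard normal law. The dual statement holds for $\beta_k$.*

*Proof.* Lifting shifts all the $\log\alpha_k$ and $\log\beta_k$ by one random variable, so it suffices to consider $\widetilde M_u$. We have
$$
\log x_{n-1}^*=S_n-\log(1+\xi_{n-1}).
$$
By (3.4), the last term has uniformly exponential tails. It is therefore tight, and almost surely $o(n)$. Hence it suffices to study $S_n$. The numbers $k,l$ attached to $\Gamma_n$ satisfy $l=\theta k+O(1)$, because $u_n=u-k\theta+l$ is bounded.

Consider first the noncritical case. Then $t(v)\ge c(1+v^2)$ on $u+\mathbb Z+\theta\mathbb Z$. We claim that for $r=1,2,3$,
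$$
\sum_{\square\in\Gamma_n}t(u+c(\square))^{-r}=\sum_{i=0}^{k-1}T_r(u-i\theta)+O(\log k).
$$
Indeed, the two sides differ by the terms $t(u+j-i\theta)^{-r}$ with $0\le i<k$, $j<0$, and those with $i\ge k$, $0\le j<l$. In the second group the argument equals $u_n-(l-j)-(i-k)\theta$. So each group contributes $O(\log k)$.

The functions $T_r$ are bounded above and below on $u+\mathbb Z+\theta\mathbb Z$. Consequently $\mathsf v_k\asymp k$, and for $|s|\le t_*/2$,
$$
\log\Pi_n(s)=s\,\mathsf m_k+\tfrac12s^2\,\mathsf v_k+O\big(|s|\log k+|s|^3k\big).
$$
Take $s=y/\sqrt{\mathsf v_k}$ in Proposition 3.4. The moment generating function of $(S_n-\mathsf m_k)/\sqrt{\mathsf v_k}$ then tends to $e^{y^2/2}$, which proves (ii).

With small fixed $s$ of either sign, Proposition 3.4 shows that $\mathbb P(|S_n-\mathsf m_k|>\varepsilon k)$ decays exponentially. So (i) follows once we know that $\mathsf m_k/k\to1/\Lambda$.

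If $\theta=p/q$, then $i\theta$ runs periodically through the multiples of $1/q$ modulo $1$. The partial fraction expansion of the cotangent gives
$$
\frac{\mathsf m_k}k\to\frac1q\sum_{j\in\mathbb Z}\frac\theta{(z+j/q)(z'+j/q)}=\frac{\pi\theta\,\sin(\pi q(z-z'))}{(z-z')\sin(\pi qz)\sin(\pi qz')}.
$$
If $\theta$ is irrational, Weyl's theorem gives
$$
\frac{\mathsf m_k}k\to\int_0^1T_1(v)\,dv=\int_{\mathbb R}\frac{\theta\,dv}{v^2+\kappa}=\frac{\pi\theta}{|\operatorname{Im}z|}.
$$

In the critical case, (3.6) gives $\mathbb P(S_n\le Rn)\le C_se^{(sR-c\sqrt s)n}$. For any $R$ this is summable once $s$ is small. Hence $S_n/n\to\infty$ almost surely. ∎

**Remark 5.2.** For $\theta=1$, part (i) is [P.III, Theorem 5.1]. For nonreal $z$ and $\theta=p/q$, formula (0.1) reads
$$
\Lambda=\frac{\sqrt\kappa}{\pi\theta}\cdot\frac{\cosh(2\pi q\sqrt\kappa)-\cos(2\pi qu)}{\sinh(2\pi q\sqrt\kappa)}.
$$
So $\Lambda$ is continuous in $\theta$ at the irrational points. It is discontinuous at every rational point where $\cos(2\pi qu)\ne e^{-2\pi q\sqrt\kappa}$.

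## 6. Asymptotics of the correlation functions at the origin

We regard $\omega$ as a configuration on two copies of $(0,\infty)$, and give the space of configurations the vague topology. For $\eta\in\Omega$, let $\eta^*$ be the configuration of the duals of its particles.

We first define the limit process $P_\infty$. In the critical case it is the empty configuration. Suppose the parameters are noncritical. Let $U=I$ if $\theta$ is irrational. If $\theta=p/q$, let
$$
U=\big(-\tfrac{1+\theta}2,\tfrac{1+\theta}2\big]\cap(u+q^{-1}\mathbb Z).
$$
Let $dv$ be the uniform probability measure on $U$. For $v\in U$ both $(v,\kappa)$ and $(-v,\kappa)$ are nondegenerate. Let $\pi_v$ be the probability measure on $\Omega$ proportional to $h(v,\eta)M_{-v}(d\eta)$. Thus
$$
\pi_v(d\eta)\,Q_{v,\eta}(d\omega)=\mathrm{const}\cdot M_{-v}(d\eta)\,K(\eta,\omega)\,\nu_v(d\omega).
$$
Put $\pi=dv\,\pi_v(d\eta)$. For a bounded function $f$ on configurations set
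$$
\Phi_f(v,\eta)=\int Q_{v,\eta}(d\omega)\int_0^{\log(1+x^*)}f\big(e^s(\eta^*\cup\omega)\big)\,ds,
$$
where $x$ is the largest particle of $\omega$ of the type prescribed by $v$. The upper limit of integration is $\Delta_0$ for the chain started at $(v,\eta)$. By Proposition 3.4,
$$
\mathbb E\,e^{t_*\Delta_0/2}\le C\quad\text{uniformly on }U\times\Omega.\tag{6.1}
$$
So $\Phi_f$ is bounded. Define $P_\infty$ by
$$
\int f\,dP_\infty=\frac{\pi(\Phi_f)}{\pi(\Phi_1)}.\tag{6.2}
$$

**Theorem 6.1.** *Let $\theta>0$, let $(z,z')$ be nondegenerate, and let $\omega$ have the law $M_u$ or $\widetilde M_u$. As $T\to+\infty$, the configuration $e^T\omega$ converges in distribution to $P_\infty$. All its joint correlation measures converge vaguely to those of $P_\infty$.*

*The process $P_\infty$ is invariant under dilations. Its particles of types $\alpha$ and $\beta$ have the intensities $\Lambda\,dx/x$ and $\theta\Lambda\,dx/x$. For irrational $\theta$ it depends on $(z,z')$ only through $|\operatorname{Im}z|$. For $\theta=p/q$ it is unchanged by $(z,z')\mapsto(z+\frac1q,z'+\frac1q)$.*

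We need two lemmas. The first one includes the critical case.

**Lemma 6.2.** *The $\sigma$-algebra $\bigcap_n\sigma(\omega_n)$ is trivial under $\widetilde M_u$. Consequently, for any two probability measures absolutely continuous with respect to $\nu_u$, the total variation distance between the corresponding laws of $\omega_n$ tends to $0$.*

*Proof.* Let $B$ be a tail event, say $B=\{\omega_n\in B_n\}$. By Corollary 3.3 the $x_n$ determine $\omega$, so $\mathbb P(B\mid\mathcal G_n)\to\mathbf 1_B$ almost surely. Put
$$
p_n(b)=\frac{\nu_{u_n}(B_n\cap\{\delta\le b\})}{\nu_{u_n}(\delta\le b)}.
$$
By the minorization in Proposition 3.1 and by (1.1), for fixed $r\in(0,1]$ and $n\ge n_0$,
$$
\mathbb P(B\mid\mathcal G_n)\ge c_r\,p_n(rr_0/a_n),\qquad\mathbb P(B^c\mid\mathcal G_n)\ge c_r\big(1-p_n(rr_0/a_n)\big).\tag{6.3}
$$

The event $B'=\{r\omega\in B\}$ is also a tail event, and its function $p_n$ is $b\mapsto p_n(rb)$. So the first inequality in (6.3), applied to $B'$ with $1$ in place of $r$, gives
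$$
\mathbb P(B'\mid\mathcal G_n)\ge c_1\,p_n(rr_0/a_n).
$$
On $B$, the second inequality in (6.3) forces $p_n(rr_0/a_n)\to1$. Hence $B\subset B'$ almost surely. The same argument for $B^c$ gives $B=B'$ almost surely.

By (3.3), the law of $\omega_n$ is equivalent to $\nu_{u_n}$. So $B_n$ is invariant under each dilation up to a $\nu_{u_n}$-null set, and $p_n(b)$ is a constant $p_n$. Either $p_n\ge1/2$ infinitely often, or $p_n\le1/2$ infinitely often. By (6.3), $B$ has probability $1$ in the first case and $0$ in the second.

The last assertion follows from the reverse martingale theorem, applied to the densities with respect to $\widetilde M_u$. ∎

In the noncritical case, let $\mathcal P$ be the transition operator of $Y_n$ on the compact space $U\times\Omega$. Call a bounded Borel function *regular* if it is continuous, except possibly on $\{v=u_*\}$ when $\theta$ is irrational.

By Proposition 3.1, $\mathcal P\psi$ is regular for every continuous $\psi$. Here we use that one step of the chain is continuous in $(\eta,\omega)$ on the set $\{x>0\}$, which has full measure. By the same argument and (6.1), $\Phi_f$ is regular for every bounded continuous $f$.

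**Lemma 6.3.** *In the noncritical case, for every regular $\phi$,*
$$
\frac1N\sum_{j<N}\mathcal P^j\phi\to\pi(\phi)\quad\text{uniformly on }U\times\Omega.
$$

*Proof.* *The measure $\pi$ is invariant.* Consider the measure
$$
\mathfrak m_v=\nu_{-v}(d\eta)\,K(\eta,\omega)\,\nu_v(d\omega).
$$
Write $\omega=x\cup\omega^+$, with $x$ of the type prescribed by $v$. By (2.1), $\mathfrak m_v$ is a constant multiple of
$$
\Big[x^{t(v)-t(v^+)}K(x,\eta)\,\frac{dx}x\,\nu_{-v}(d\eta)\Big]\,K(\eta\cup x^*,\omega^+)\,\nu_{v^+}(d\omega^+).
$$
Removing a particle of the same type takes the parameter $-v^+$ to $-v$. Also $t$ is even and $x^{**}=x$. So by (2.1) again, the bracket is a constant multiple of $\nu_{-v^+}$, written in the variable $\eta\cup x^*$. Thus one step takes $\mathfrak m_v$ to a multiple of $\mathfrak m_{v^+}$.

The $\eta$-marginal of $\mathfrak m_v$ is $h(v,\eta)\nu_{-v}(d\eta)$. In the coordinates $(\eta/\delta(\eta),\,a=\delta(\eta))$ it is proportional to $\pi_v\otimes da/a$. One step multiplies $a$ by a factor whose joint law with the new normalized point does not depend on $a$. It follows that the chain takes $\pi_v$ to $\pi_{v^+}$. The map $v\mapsto v^+$ preserves $dv$, so $\pi$ is invariant.

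*The chain forgets $\eta$.* Fix $v$, $\eta$, $\eta'$ and $\varepsilon>0$. By Lemma 6.2, the laws $Q_{v,\eta}$ and $Q_{v,\eta'}$ can be coupled so that, for some $m$, we have $\omega_m=\omega'_m$ with probability at least $1-\varepsilon$. On this event
$$
\eta_n=\eta_m\cup\zeta_n,\qquad\eta'_n=\eta'_m\cup\zeta_n,\qquad\delta(\zeta_n)\to\infty.
$$
The coordinates of the two normalized points therefore differ by $o(1)$. Hence $\mathcal P^n\psi(v,\eta)-\mathcal P^n\psi(v,\eta')\to0$ for continuous $\psi$. By dominated convergence, $\pi$ is the only invariant probability measure with $v$-marginal $dv$.

*Conclusion.* Take any sequence $N_i\to\infty$ and any starting points $y_i$. Let $\pi'$ be a weak limit point of the measures $N_i^{-1}\sum_{j<N_i}\mathcal P^j(y_i,\cdot)$. The orbits of $v\mapsto v^+$ are equidistributed in $U$, uniformly in the starting point, so the $v$-marginal of $\pi'$ is $dv$. Hence integrals of regular functions converge along the subsequence. In particular $\pi'(\mathcal P\psi)=\pi'(\psi)$ for continuous $\psi$. So $\pi'=\pi$, and the lemma follows. ∎

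*Proof of Theorem 6.1.* Let $f(\omega)=\exp(-\sum_{x\in\omega}\chi(x))$, where $\chi\ge0$ is continuous with compact support. Put
$$
F(T)=\int f(e^T\omega)\,\widetilde M_u(d\omega),\qquad F_\infty=\int f\,dP_\infty.
$$
Convergence in distribution amounts to $F(T)\to F_\infty$ for all such $f$.

*Step 1: slow variation.* For fixed $n$ and $\omega$, we have $f(e^T\omega)=f(e^T\omega_n)$ for all large $T$. So Lemma 6.2 gives
$$
\int f(e^T\omega)\,Q(d\omega)-F(T)\to0\quad\text{for every probability measure }Q\ll\nu_u.\tag{6.4}
$$
Taking for $Q$ a dilation of $\widetilde M_u$, we get $F(T+b)-F(T)\to0$ for every $b$. Hence, for each fixed $L$,
$$
F(T)-\frac1L\int_T^{T+L}F(s)\,ds\to0.\tag{6.5}
$$

*Step 2: the critical case.* By Proposition 3.5(ii),
$$
\int_T^{T+L}(1-F)\le C\sqrt s\,L+C_s.
$$
Use (6.5), let $L\to\infty$, and then let $s\to0$. This gives $F(T)\to1=F_\infty$.

*Step 3: the noncritical case.* Put $\phi=\Phi_f-F_\infty\Phi_1$, so that $\pi(\phi)=0$. The configuration $\omega$ is $\eta_n^*\cup\omega_n$. So Proposition 3.2 gives, for $n\ge n_0$ with $u_n\in U$,
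$$
\mathbb E\Big[\int_{S_n}^{S_{n+1}}\big(f(e^s\omega)-F_\infty\big)\,ds\ \Big|\ \mathcal G_n\Big]=\phi(Y_n).
$$
Increasing $n_0$ by $1$ if necessary, we may assume that $u_n\in U$ for all $n\ge n_0$.

Fix $\varepsilon>0$. By Lemma 6.3, for large $N$ the function $\psi=\sum_{j<N}(1-\frac{j+1}N)\mathcal P^j\phi$ satisfies
$$
\|\phi-(\psi-\mathcal P\psi)\|_\infty=\Big\|\frac1N\sum_{j<N}\mathcal P^j\phi\Big\|_\infty\le\varepsilon.
$$
Let $\sigma=\sigma(T)$ and $\sigma'=\sigma(T+L)$ be the stopping times from the proof of Proposition 3.5. Part (i) of that proposition gives $\mathbb E(\sigma'-\sigma)\le C(L+1)$. By optional stopping,
$$
\Big|\mathbb E\int_{S_\sigma}^{S_{\sigma'}}\big(f(e^s\omega)-F_\infty\big)\,ds\Big|=\Big|\mathbb E\sum_{\sigma\le n<\sigma'}\phi(Y_n)\Big|\le2\|\psi\|_\infty+C\varepsilon(L+1).
$$

It remains to control the overshoot. For $T\ge0$,
$$
S_\sigma-T\le(S_{n_0})_++\sum_{n\ge n_0}\mathbf 1_{S_n<T}\,\big(\Delta_n-(T-S_n)\big)_+.
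$$
The first term is integrable by Proposition 3.4. By (6.1), the expectation of the sum is at most
$$
C\sum_{j\ge0}e^{-t_*j/2}\,\mathbb EN'(T-j-1,1)\le C.
$$
The same bound holds for $S_{\sigma'}-T-L$. Therefore
$$
\Big|\int_T^{T+L}(F-F_\infty)\Big|\le C_\varepsilon+C\varepsilon(L+1)\qquad\text{for all }T\ge0.
$$
Use (6.5), let $L\to\infty$, and then let $\varepsilon\to0$. This gives $F(T)\to F_\infty$.

*Step 4: the non-lifted measure.* By Proposition 3.5(i), the number of points of $e^T\omega$ in a fixed compact set has moments of all orders bounded uniformly in $T$, under $\widetilde M_u$.

Let $\omega$ have the law $M_u$, and let $r$ be independent of $\omega$ and uniform on $[1,1+\varepsilon]$. The law of $r\omega$ has a bounded density with respect to $\widetilde M_u$. Taking $\varepsilon=1$, we see that the moment bounds hold under $M_u$ as well. For every $\varepsilon$, (6.4) gives $\mathbb Ef(e^Tr\omega)\to F_\infty$. By the moment bounds and the uniform continuity of $\chi$,
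$$
\sup_T\mathbb E\,|f(e^Tr\omega)-f(e^T\omega)|\to0\qquad(\varepsilon\to0).
$$
So $e^T\omega$ converges to $P_\infty$ under $M_u$ too.

*Step 5: the remaining assertions.* The limit is dilation invariant, since replacing $T$ by $T+b$ does not change it. Convergence in distribution together with the moment bounds gives convergence of all correlation measures.

The number of $\alpha$-particles in $[e^{-T},1]$, divided by $T$, tends to $\Lambda$ almost surely by Theorem 5.1. It is bounded in $L^2$ by the moment bounds, so its mean also tends to $\Lambda$. This identifies the intensity of the $\alpha$-particles. The same argument gives $\theta\Lambda$ for the $\beta$-particles.

Finally, (6.2) involves $(z,z')$ only through $\kappa$ and $U$. This gives the last two statements. ∎

**Remark 6.4.** For integer $\theta$, the intensity $\Lambda$ should equal the constant $C$ of [BO, Theorem 6.1] with $k=1$. It does if the factor $\Gamma(j\theta+k+1)$ in that constant is read as $\Gamma(j\theta+k\theta+1)$. As printed in the arXiv version, the constant is larger by the factor $\theta!$.
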